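# Involutions and the projective refined Bloch–Wigner sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the projective refined Bloch–Wigner exact sequence of Mirzaii and Torres Pérez, in its full generality. Their computations in the bar resolution are replaced by one observation: the third homology of $\mathbb Z^n\rtimes\{\pm1\}$ is generated by its subgroups of order two. The proof also identifies the error term when the hypothesis on square classes is dropped. We show that this term can be nonzero.

## 1. Statement and context

Homology has integer coefficients unless others are shown. Let $A\ne0$ be a commutative ring. Let $\mu(A)$ be its group of roots of unity, and put
$$\mu_2=\{a\in A:a^2=1\},\qquad \tilde\mu=\mu(A)/\mu_2,\qquad \mathcal G=A^\times/(A^\times)^2 .$$
Let $G=\mathrm{PSL}_2(A)=\mathrm{SL}_2(A)/\mu_2$, with diagonal subgroup $T\cong A^\times/\mu_2$ and upper triangular subgroup $B$. The group $\mathcal G=\mathrm{PGL}_2(A)/G$ acts on $H_*(G)$ by conjugation. We write $\langle a\rangle$ for the class of $a$ in $\mathcal G$.

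The ring $A$ is a *$\mathrm{GE}_2$-ring* if $\mathrm{SL}_2(A)$ is generated by elementary matrices. The refined Bloch groups $\mathcal{RB}'(A)$ and $\mathcal{RB}(A)$ are recalled in §2 and §4.

**Theorem 1** (Mirzaii–Torres Pérez [MT, Theorem A; Theorems 3.1 and 3.2]). *Suppose that $-1$ is a square in $A$ or that $|\mathcal G|\le4$.*

*(a) If $A$ is a $\mathrm{GE}_2$-ring and $H_3(T)\to H_3(B)$ is an isomorphism, there is an exact sequence of $\mathbb Z[\mathcal G]$-modules*
$$\mathrm{Tor}(\tilde\mu,\tilde\mu)^{\Sigma}\to H_3(\mathrm{PSL}_2(A))\to\mathcal{RB}'(A)\to0,$$
*where $\Sigma$ is the group of order two in (4) below.*

*(b) If moreover $A$ is a domain, there is an exact sequence*
$$0\to\mathrm{Tor}(\tilde\mu,\tilde\mu)\to H_3(\mathrm{PSL}_2(A))\to\mathcal{RB}'(A)\to0 .$$

*(c) If $A$ is a local domain whose residue field is infinite, or has $p^d$ elements with $(p-1)d>6$, then (b) applies and $\mathcal{RB}'(A)=\mathcal{RB}(A)$.*

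**Previous work.** The case of algebraically closed fields of characteristic zero is the classical Bloch–Wigner theorem [DS]. Hutchinson introduced $\mathcal{RB}$ and proved the analogue for $\mathrm{SL}_2$ up to 2-torsion [H1, H2]. Torres Pérez [TP] has recently obtained integral results for $\mathrm{SL}_2$ when $-1$ is not a square, using spectral sequences and explicit cycles.

The only proof of Theorem 1 that I know is the one in [MT]. Its core, Lemmas 2.6 and 2.11 there, computes two differentials of a spectral sequence on explicit bar chains with dozens of terms. Injectivity on the left is then deduced from the classical Bloch–Wigner theorem.

**What is new.** We replace both computations by a short Mayer–Vietoris induction and one identity of $2\times2$ matrices. We also do without the classical Bloch–Wigner theorem. No result of [MT] is assumed.

The proof gives more. If $g$ is an element of a group $H$ with $g^2=1$, let $[g]\in H_3(H)$ be the image of the generator of $H_3(\mathbb Z/2)=\mathbb Z/2$ under $1\mapsto g$. Then $2[g]=0$, and $[g]$ depends only on the conjugacy class of $g$. In $G$, put
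$$D(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad w_a=D(a)w .$$
Each $w_a$ is an involution. Let $J\subset H_3(G)$ be the subgroup generated by the elements
$$[w]+[w_a]+[w_b]+[w_{ab}],\qquad a,b\in A^\times .$$

**Theorem 2.** *Let $A$ be a $\mathrm{GE}_2$-domain such that $H_3(T)\to H_3(B)$ is an isomorphism. With no hypothesis on square classes, there is an exact sequence*
$$0\to\mathrm{Tor}(\tilde\mu,\tilde\mu)\oplus J\to H_3(\mathrm{PSL}_2(A))\to\mathcal{RB}'(A)\to0 .$$

Both theorems are proved in §§2–4. Section 5 shows that $J\neq0$ for a field with eight square classes, so the bound $4$ in Theorem 1 is sharp. The appendix checks that the definition of $\mathcal{RB}(A)$ used in the body of [MT] agrees with Hutchinson's. This is stated without proof in [MT, Remark 1.10].

Comparison with the monomial subgroup goes back to Suslin [Su] and is also used in [MT, §4]. The new point is to replace the torus in that subgroup by a *free* abelian group.

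## 2. The map to the refined Bloch group

This section recalls the construction in [MT], with the short verifications it needs.

Let $X_n$ be the free abelian group on the tuples $(Av_0,\dots,Av_n)$, where the $v_i\in A^2$ are unimodular and any two of them form a basis. Let $\partial$ be the usual simplicial boundary. Put $\infty=Ae_1$ and $\mathbf 0=Ae_2$. Then $X_0=\mathbb Z[G/B]$ is generated by $(\infty)$, and $X_1=\mathbb Z[G/T]$ is generated by $(\infty,\mathbf 0)$. Put
$$I=\ker(X_0\to\mathbb Z),\qquad Z=\ker(\partial:X_1\to X_0).$$

Assume from now on that $A$ is a $\mathrm{GE}_2$-ring. The elements $g$ with $(g-1)(\infty)\in\partial X_1$ form a subgroup containing $B$ and $w$. This subgroup is therefore $G$, and so $\partial X_1=I$. The sequences $0\to I\to X_0\to\mathbb Z\to0$ and $0\to Z\to X_1\to I\to0$, with Shapiro's lemma, give exact sequences
$$H_3(B)\longrightarrow H_3(G)\xrightarrow{\ \delta\ }H_2(G,I)\xrightarrow{\ j\ }H_2(B),\tag{1}$$
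$$H_2(T)\xrightarrow{\ \kappa\ }H_2(G,I)\xrightarrow{\ \delta'\ }H_1(G,Z)\longrightarrow H_1(T).\tag{2}$$
We have $\partial(\infty,\mathbf 0)=(w-1)(\infty)$, and $w$ inverts $T$. So the map $H_q(T)\to H_q(B)$ induced by $\partial$ is inversion minus the identity, followed by inclusion. Inversion is trivial on $H_2(T)=\bigwedge^2T$. Hence
$$j\kappa=0.\tag{3}$$

The last map in (2) is zero. Indeed, $H_1(\mathrm{SL}_2(A),Z)\to H_1(G,Z)$ is onto, because $\mu_2$ acts trivially on $Z$. The image of $H_1(\mathrm{SL}_2(A),Z)$ in $H_1(\mathrm{SL}_2(A),X_1)=A^\times$ is killed by $\partial_*$. Followed by projection to the diagonal, $\partial_*$ is $a\mapsto a^{-2}$. So that image lies in $\mu_2$, which dies in $T$.

Thus $\delta'$ is onto, and $j=\lambda\delta'$ for a unique map $\lambda:H_1(G,Z)\to H_2(B)$. By definition,
$$\mathcal{RB}'(A)=\ker\lambda .$$
Put $\rho=\delta'\delta$. By (1), its image is $\delta'(\ker j)=\mathcal{RB}'(A)$. It is $\mathcal G$-equivariant, since both coefficient sequences are sequences of $\mathrm{PGL}_2(A)$-modules. It remains to find $\ker\rho$.

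## 3. The kernel

**Lemma 3.** *Let $L$ be a free abelian group, written multiplicatively. Let $\Gamma=L\rtimes\langle s\rangle$, where $s$ has order two and inverts $L$. Then $H_3(\Gamma)$ is generated by the classes $[xs]$ with $x\in L$.*

*Proof.* By passing to direct limits we may assume that $L$ has finite rank. We induct on the rank, the case $L=1$ being clear. Write $L=L'\times\langle x\rangle$ with $x\neq1$. Then $\Gamma/L'$ is the infinite dihedral group $\langle s\rangle*\langle xs\rangle$, so
$$\Gamma=\Gamma_0*_{L'}\Gamma_1,\qquad \Gamma_0=L'\rtimes\langle s\rangle,\quad\Gamma_1=L'\rtimes\langle xs\rangle .$$
Consider the Mayer–Vietoris sequence
$$H_3(\Gamma_0)\oplus H_3(\Gamma_1)\to H_3(\Gamma)\to H_2(L')\to H_2(\Gamma_0)\oplus H_2(\Gamma_1).$$
The map $H_2(L')\to H_2(\Gamma_0)$ followed by the transfer is $1+s_*=2$ on the torsion-free group $\bigwedge^2L'$. So the last arrow is injective and the first is onto. Apply the induction hypothesis to $\Gamma_0$ and $\Gamma_1$. ∎

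**Proposition 4.** *For every $\mathrm{GE}_2$-ring,*
$$\ker\rho=\operatorname{im}\big(H_3(B)\to H_3(G)\big)+J .$$
*Moreover, the image of $\bigwedge^3T\subset H_3(T)$ in $H_3(G)$ lies in $J$.*

*Proof.* Choose a surjection $L\to T$ with $L$ free abelian. Extend it to $\phi:\Gamma\to G$ by $s\mapsto w$. Then $\Gamma$ permutes the two lines $\infty$ and $\mathbf 0$. The tuples formed from these two lines span an exact sequence of $\Gamma$-modules
$$0\to\mathbb Z\to\mathbb Z[\Gamma/L]\to\mathbb Z[\Gamma/L]\to\mathbb Z\to0\tag{$*$}$$
inside $0\to Z\to X_1\to X_0\to\mathbb Z\to0$. The left-hand $\mathbb Z$ is generated by $(\infty,\mathbf 0)+(\mathbf 0,\infty)$.

From $(*)$ we get (1), (2) and (3) with $G,B,T,Z$ replaced by $\Gamma,L,L,\mathbb Z$, compatibly with $\phi$. We mark these maps with a subscript $\Gamma$. In particular we have
$$\rho_\Gamma=\delta'_\Gamma\delta_\Gamma:\ H_3(\Gamma)\to H_1(\Gamma)=L/L^2\times\langle s\rangle .$$

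We claim that $\phi_*(\ker\rho_\Gamma)=J$. Over a subgroup $\langle xs\rangle$, the two middle terms of $(*)$ are free, so the connecting maps give an isomorphism $H_3(\langle xs\rangle)\cong H_1(\langle xs\rangle)$. By naturality, $\rho_\Gamma[xs]=(\bar x,s)$. Hence $\ker\rho_\Gamma$ contains the elements
$$[s]+[xs]+[ys]+[xys].$$
Modulo these elements, $f(x)=[xs]+[s]$ is a homomorphism that kills $L^2$. By Lemma 3, every class is therefore congruent to some $f(x)+\varepsilon[s]$ with $\varepsilon\in\{0,1\}$. Its image under $\rho_\Gamma$ is $(\bar x,s^\varepsilon)$. If this is trivial, then $\varepsilon=0$ and $f(x)\equiv0$. So the displayed elements generate $\ker\rho_\Gamma$, which proves the claim.

By the claim and naturality, $\rho(J)=0$. By (1), $\rho$ also kills the image of $H_3(B)$.

Conversely, let $\rho(z)=0$. By (2), $\delta z=\kappa u$ for some $u\in\bigwedge^2T$. Lift $u$ to $u'\in\bigwedge^2L$. By (3) and (1) for $\Gamma$, we have $\kappa_\Gamma u'=\delta_\Gamma z'$ for some $z'\in H_3(\Gamma)$. Then $\rho_\Gamma z'=\delta'_\Gamma\kappa_\Gamma u'=0$, so $\phi_*z'\in J$. Also $\delta(z-\phi_*z')=0$, so $z-\phi_*z'$ comes from $H_3(B)$.

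Finally, $H_3(L)=\bigwedge^3L$ maps onto $\bigwedge^3T$. By (1) for $\Gamma$, its image in $H_3(\Gamma)$ lies in $\ker\rho_\Gamma$. The claim now gives the last assertion. ∎

The hypothesis on square classes enters only in the next lemma.

**Lemma 5.** *We have $J=0$ in each of the following cases:*

*(i) $-1$ is a square and $H_3(T)\to H_3(B)$ is an isomorphism;*

*(ii) $-1$ is not a square and $|\mathcal G|\le4$.*

*Proof.* (i) Let $i^2=-1$. Then
$$\begin{pmatrix}1&0\\ i/a&1\end{pmatrix}^{-1}\begin{pmatrix}0&a\\-1/a&0\end{pmatrix}\begin{pmatrix}1&0\\ i/a&1\end{pmatrix}=\begin{pmatrix}i&a\\0&-i\end{pmatrix}.$$
By hypothesis, the retraction $B\to T\subset B$ induces the identity on $H_3(B)$. So $[w_a]=[D(i)]$ for every $a$, and each generator of $J$ equals $4[D(i)]=0$.

(ii) Conjugation by $\mathrm{diag}(a,1)$ gives $[w_a]=\langle a\rangle[w]$. Since $w_{-1}=w$ in $G$, the stabilizer of $[w]$ in $\mathcal G$ contains $\langle-1\rangle$, and so has index at most two. Hence one of $\langle a\rangle,\langle b\rangle,\langle ab\rangle$ fixes $[w]$. The four terms of $[w]+[w_a]+[w_b]+[w_{ab}]$ then cancel in pairs. ∎

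## 4. Proof of the theorems

For every abelian group $M$ there is a natural exact sequence [Su, Lemma 5.5]
$$0\to\textstyle\bigwedge^3M\to H_3(M)\to\mathrm{Tor}(M,M)^\Sigma\to0.\tag{4}$$
Here $\mathrm{Tor}=\mathrm{Tor}_1^{\mathbb Z}$, and $\Sigma$ acts by the signed interchange of the factors. It is denoted $\Sigma_2'$ in [MT]. The torsion subgroup of $T$ is $\tilde\mu$, so $\mathrm{Tor}(T,T)=\mathrm{Tor}(\tilde\mu,\tilde\mu)$.

**Proof of Theorem 1(a).** By Lemma 5, $J=0$. By Proposition 4, the map $H_3(T)\to H_3(G)$ has image $\ker\rho$ and kills $\bigwedge^3T$. Now apply (4). The first map of the resulting sequence is equivariant for the trivial action on its source, because $\mathrm{diag}(a,1)$ centralizes $T$. ∎

For injectivity we use the standard device of detecting roots of unity by a second Chern class. Applied over a finite field, it works in every characteristic.

**Lemma 6.** *If $A$ is a domain and $C\subset T$ is a finite subgroup, then $H_3(C)\to H_3(\mathrm{PGL}_2(A))$ is injective.*

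*Proof.* In $\mathrm{PGL}_2(A)$, the group $C$ is generated by $\mathrm{diag}(\zeta,1)$, where $\zeta$ has order $n=|C|$. We have $\prod_{0<m<n}(1-\zeta^m)=n\ne0$ in $A$.

A class that dies over $A$ already dies over a finitely generated subring $R$ containing $\zeta$. The quotient of $R[1/n]$ by a maximal ideal is a finite field, in which $\zeta$ still has order $n$. So we may assume that $A$ is a finite field.

Let $\chi$ be a faithful complex character of the diagonal torus $A^\times\subset\mathrm{PGL}_2(A)$. Regard it as a character of the upper triangular subgroup, and form the virtual representation $V=\mathrm{Ind}\,\chi-\mathrm{Ind}\,1$ of $\mathrm{PGL}_2(A)$. The torus acts on $\mathbb P^1(A)$ with the two fixed points $\infty,\mathbf 0$ and one further orbit, which is free. By Mackey's formula, $V$ restricts to $\chi+\chi^{-1}-2$ on the torus.

Therefore $c_2(V)|_C=-c_1(\chi|_C)^2$, which generates $H^4(C,\mathbb Z)$. So restriction to $C$ is surjective on $H^4(-,\mathbb Z)$. For finite groups this functor is $\mathrm{Hom}(H_3(-),\mathbb Q/\mathbb Z)$, and the lemma follows. ∎

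**Proof of Theorem 2 and Theorem 1(b).** For a domain, $\tilde\mu$ is a directed union of finite cyclic groups $C$. For these, $\bigwedge^3C=0$, and both $H_3(C)$ and $\mathrm{Tor}(C,C)$ have order $|C|$. So (4) gives
$$H_3(\tilde\mu)=\mathrm{Tor}(\tilde\mu,\tilde\mu),\qquad H_3(T)=\textstyle\bigwedge^3T\oplus H_3(\tilde\mu).$$
By Proposition 4, the map $H_3(\tilde\mu)\oplus J\to\ker\rho$ is onto.

This map is also injective. Indeed, $H_3(\tilde\mu)$ injects into $H_3(\mathrm{PGL}_2(A))$ by Lemma 6, while $J$ dies there because the $w_a$ become conjugate. This proves Theorem 2. Lemma 5 then gives Theorem 1(b). ∎

**Proof of Theorem 1(c).** A local ring is a $\mathrm{GE}_2$-ring, by row reduction. Let $\hat T\subset\hat B$ be the preimages of $T\subset B$ in $\hat G=\mathrm{SL}_2(A)$. We quote two results of Hutchinson for the rings in (c).

* The complex $X_\bullet\to\mathbb Z$ is exact in degrees $\le3$ [H2, Lemma 3.21].
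* The map $H_n(\hat T)\to H_n(\hat B)$ is an isomorphism for $n\le3$ [H2, Proposition 3.19].

The second statement passes to $T\subset B$. Suppose $m$ is the least degree with $H_m(B,T)\ne0$. In the relative Hochschild–Serre spectral sequence $H_p(B,T;H_q(\mu_2))\Rightarrow H_{p+q}(\hat B,\hat T)$, all columns $p<m$ vanish. Thus $H_m(\hat B,\hat T)=H_m(B,T)\neq0$, and so $m>3$. Hence the split injection $H_n(T)\to H_n(B)$ is an isomorphism for $n\le3$, and (b) applies.

Put $Z_2=\ker(X_2\to X_1)$. By definition, $\mathcal{RP}_1(A)$ is the kernel of $(Z_2)_G\to(X_2)_G$. The sequence $0\to Z_2\to X_2\to Z\to0$ is exact and $X_2$ is a free $G$-module. So the connecting map identifies $H_1(G,Z)$ with $\mathcal{RP}_1(A)$. The group $\mathcal{RB}(A)$ is defined as the kernel of $\lambda$ on $\mathcal{RP}_1(A)$ [MT, Definition 1.9], so it equals $\mathcal{RB}'(A)$. ∎

This completes the proof of Theorems 1 and 2.

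## 5. Two complements

**Local fields.** If $x^2+y^2$ is a unit, then $\langle x^2+y^2\rangle$ fixes $[w]$, because $\left(\begin{smallmatrix}x&y\\-y&x\end{smallmatrix}\right)$ commutes with $w$. A similar invariance for a related class appears in [TP].

Let $F$ be a local field in which $-1$ is not a square. The norms from $F(\sqrt{-1})$ have index two in $F^\times$, so the argument of Lemma 5(ii) gives $J=0$. Hence the sequence of Theorem 1(b) is exact for *every* local field. This includes the finite extensions of $\mathbb Q_2$, which are excluded in [MT, Corollary 3.5].

**Sharpness.** The field $F=\mathbb R((x))((y))$ has eight square classes and $\tilde\mu=1$. By the next result, the sequence of Theorem 1(b) is not exact for $F$.

**Proposition 7.** *For $F=\mathbb R((x))((y))$ we have $J\ne0$.*

*Proof.* Let $k$ be $\mathbb R$ or $\mathbb R((x))$. By Theorem 1, $\rho$ is injective for $k$. So $H_3(B(k))\to H_3(\mathrm{PSL}_2(k))$ is zero. We deduce that
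$$\langle t\rangle-1:\ H_3(\mathrm{PSL}_2(k))\to H_3\big(\mathrm{PSL}_2(k((t)))\big)$$
is injective.

Put $P=\mathrm{PSL}_2(k[[t]])$ and $P'=gPg^{-1}$, where $g=\mathrm{diag}(1,t)$. By Ihara's theorem [Se, II.1.4], $\mathrm{PSL}_2(k((t)))=P*_{P\cap P'}P'$, and $P\cap P'$ reduces to $B(k)$ modulo $t$. If $(\langle t\rangle-1)z=0$, then by Mayer–Vietoris the image of $z$ in $H_3(P)$ comes from $H_3(P\cap P')$. Reducing modulo $t$ shows that $z$ comes from $H_3(B(k))$. So $z=0$.

Now $[w]\ne0$ in $H_3(\mathrm{PSL}_2(\mathbb R))$ by Lemma 6, since $w$ is conjugate to $D(i)$ over $\mathbb C$. Applying the injectivity twice gives
$$[w]+[w_x]+[w_y]+[w_{xy}]=(\langle y\rangle-1)(\langle x\rangle-1)[w]\ne0.\qquad∎$$

## Appendix. Agreement with Hutchinson's definition

Let $A$ be a local domain with residue field as in Theorem 1(c). Let $S$ be the quotient of $A^\times\otimes A^\times$ by the elements $a\otimes b+b\otimes a$.

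Hutchinson's module $\mathcal{RP}(A)$, defined by the refined five-term relations, is $\operatorname{coker}((X_4)_G\to(X_3)_G)$ [H2, §3.1]. This is $(Z_2)_G$, by exactness of $X_\bullet$. The generators are the tuples of lines spanned by
$$e_1,\quad e_2,\quad e_1+ae_2,\quad e_1+axe_2\qquad(a,\ x,\ 1-x\in A^\times).\tag{5}$$
The boundary of (5) in $(X_2)_G=\mathbb Z[\mathcal G]$ is $-\langle a\rangle(\langle x\rangle-1)(\langle 1-x\rangle-1)$. So his $\mathcal{RP}_1(A)$ is the group in §4.

His refined Bloch group is the kernel on $\mathcal{RP}_1(A)$ of the map $\lambda_2$ that sends (5) to $x\otimes(1-x)\in S$. We show that this kernel is $\ker\lambda$. Define
$$\theta:H_2(B)=\textstyle\bigwedge^2T\to S,\qquad D(a)\wedge D(b)\mapsto2(a\otimes b).$$
It suffices to prove that $\theta$ is injective and that $\lambda_2=\theta\lambda$ on $\mathcal{RP}_1(A)$.

**Injectivity.** By passing to direct limits, replace $A^\times$ by a subgroup $M=C\times\mathbb Z^r$, with $C\supset\mu_2$ finite cyclic. Followed by the projection to $\bigwedge^2M$, the map $\theta$ becomes
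$$(C/\mu_2)^r\oplus\textstyle\bigwedge^2\mathbb Z^r\xrightarrow{\ 2\ }C^r\oplus\bigwedge^2\mathbb Z^r,$$
which is injective.

**The identity.** We check a version of the classical calculation [Su, Lemma 2.4]. Write $A^\times$ additively, and write the product with values in $S$ by juxtaposition, so that $ab=-ba$.

Fix a choice of a generator for each line, and let $v,v',\dots$ denote $\hat G$-translates of this choice. For lines $\ell_0,\ell_1,\dots$, put
$$t_i(v,v')=v'(\ell_i)/v(\ell_i),\qquad d_{ij}(v)=\det\big(v(\ell_i),v(\ell_j)\big).$$
Let $(C_\bullet,\beta)$ be the homogeneous standard resolution for $\hat G$. We also write $\beta$ and $\partial$ for the dual differentials. Then $\beta t_i=0$ and $\beta d_{ij}=t_i+t_j$. Define $c_p\in\mathrm{Hom}_{\hat G}(C_{2-p}\otimes X_p,S)$ by
$$c_0=t_0\cup t_0,\qquad c_1=d_{01}\cup t_1+t_0\cup d_{01},\qquad c_2=(d_{01}-d_{02})(d_{12}-d_{02}).$$
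With the $d_{ij}$ evaluated at $v$, we have $c_1(v,v')=d_{01}(t_1-t_0)+t_0(t_0+t_1)$. Expanding gives
$$\begin{aligned}
\partial c_0=\beta c_1&=t_1\cup t_1-t_0\cup t_0,\\
\partial c_1=\beta c_2&=(d_{01}-d_{02})(t_1-t_0)+(t_1-t_2)(d_{12}-d_{02})+(t_1-t_2)(t_1-t_0),\\
\partial c_2&=(d_{03}+d_{12}-d_{02}-d_{13})(d_{01}+d_{23}-d_{02}-d_{13}).
\end{aligned}$$
On (5), the last expression is $x\otimes(1-x)$.

Let $\xi\in\mathcal{RP}_1(A)$, and lift it to $H_1(\hat G,Z)$. By §2, the image of the lift in $H_1(\hat G,X_1)=A^\times$ lies in $\mu_2$. The stabilizer of a triple of lines is the central subgroup $\mu_2$, so $H_1(\hat G,X_2)$ maps onto $\mu_2\subset A^\times$. After correcting the lift by a class from $H_1(\hat G,X_2)$, we may therefore assume that it comes from some $u\in H_2(\hat G,I)$.

Choose $u_p\in C_{3-p}\otimes_{\hat G}X_p$, for $p=1,2,3$, such that $\partial u_1$ represents $u$, $\partial u_2=\beta u_1$ and $\partial u_3=\beta u_2$. Then $u_3$ represents $\xi$, and the identities above give
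$$\lambda_2(\xi)=c_2(\partial u_3)=c_1(\partial u_2)=c_0(\partial u_1).$$
The cycle $\partial u_1$ represents a lift of $\lambda(\xi)$ to $H_2(\hat B)=\bigwedge^2A^\times$. On this group, $c_0$ sends $a\wedge b$ to $a\otimes b-b\otimes a=2(a\otimes b)$. Hence $\lambda_2(\xi)=\theta\lambda(\xi)$. ∎

## References

The standard facts on group homology used above can be found in [Br].

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[DS] J. L. Dupont and C.-H. Sah, Scissors congruences II, *J. Pure Appl. Algebra* 25 (1982), 159–195.

[H1] K. Hutchinson, A Bloch–Wigner complex for $\mathrm{SL}_2$, *J. K-Theory* 12 (2013); arXiv:1107.0264.

[H2] K. Hutchinson, The third homology of $\mathrm{SL}_2$ of local rings, *J. Homotopy Relat. Struct.* 12 (2017); arXiv:1309.5010.

[MT] B. Mirzaii and E. Torres Pérez, The third homology of projective special linear group of degree two, arXiv:2401.04341.

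[Se] J.-P. Serre, *Trees*, Springer, 1980.

[Su] A. A. Suslin, $K_3$ of a field and the Bloch group, *Proc. Steklov Inst. Math.* 183 (1991), 217–239.

[TP] E. Torres Pérez, Remarks on the refined scissors congruence group and the third homology of $\mathrm{SL}_2$, arXiv:2608.08890.
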